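\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf R}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of blow-up and lifespan estimates for the semilinear
wave equation in Schwarzschild spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lai and Zhou showed that solutions of $\Box u=|u|^p$ outside a Schwarzschild
black hole, with small nonnegative compactly supported data, blow up when
$2\le p\le 1+\sqrt2$, and they bounded the lifespan from above. We give a
short self-contained proof of both their subcritical and their critical
estimate. We cut off in variables for which the wave operator has no singular
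coefficient at the horizon, so that the exterior need not be divided into
zones. Each estimate then comes from one explicit test function, with no
iteration and no nonlinear differential inequality. The subcritical estimate
is obtained for all $1<p<1+\sqrt2$.
\end{abstract}

\textbf{Keywords}: Semilinear wave equations; Schwarzschild spacetime;
blow-up; lifespan; test functions

\textbf{2020 MSC}: 35L71, 35B44, 58J45

\section{Introduction}

The exterior of a Schwarzschild black hole of mass $M>0$ is the manifold
$\R_t\times\Sigma$, $\Sigma=(2M,\infty)\times\mathbb S^2$, with the metric
\[
g_S=F\,dt^2-F^{-1}dr^2-r^2d\omega^2,\qquad F=1-\frac{2M}{r}.
\]
Since $g_S$ is nearly flat for large $r$, one expects small nonlinear waves on
this background to live about as long as they do in Minkowski spacetime.

For $u_{tt}-\Delta u=|u|^p$ in three space dimensions, John \cite{John} found
that $p=1+\sqrt2$ divides small data blow-up from global existence, and
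Schaeffer \cite{Sch} proved blow-up at this power. For data of size $\e$ the
lifespan is of order $\e^{-p(p-1)/(1+2p-p^2)}$ if $1<p<1+\sqrt2$, and its
logarithm is of order $\e^{-p(p-1)}$ if $p=1+\sqrt2$, see \cite{Lin,Zhou92}.
The problem in general dimension is the Strauss conjecture, whose history can
be found in \cite{ISW}.

In Schwarzschild spacetime the Cauchy problem reads
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\Box u=|u|^p, && t>0,\ x\in\Sigma,\\
&u(0,x)=\e f(x),\quad u_t(0,x)=\e g(x), && x\in\Sigma,
\end{aligned}
\right.
\end{equation}
where
\begin{equation}\label{box}
\Box=\frac1F\,\partial_t^2-\frac1{r^2}\,\partial_r\big(r^2F\partial_r\big)
-\frac1{r^2}\,\Delta_{\mathbb S^2}.
\end{equation}
After the works of Dafermos and Rodnianski \cite{DR} (radial data, $p>4$) and
Blue and Sterbenz \cite{BS} ($p>3$), small data global existence for
$p>1+\sqrt2$ was proved by Lindblad et al.\ \cite{LMSTW}. Wang \cite{Wang}
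bounded the lifespan from below by $c\e^{-p(p-1)/(1+2p-p^2)}$ for
$2\le p<1+\sqrt2$, and by $\exp(c\e^{-2\sqrt2})$ for $p=1+\sqrt2$.

In the other direction, Catania and Georgiev \cite{CG} obtained blow-up for
$1<p<1+\sqrt2$ with data that move off to infinity as $\e\to0$. Liu and Wang
\cite{LW} reached the expected subcritical lifespan, also on Kerr backgrounds,
again for specially constructed data depending on $\e$. For fixed $f$ and $g$,
Lin, Lai and Ming \cite{LLM} treated $3/2\le p\le2$, and Lai and Zhou
\cite{LZ} treated $2\le p\le1+\sqrt2$. Liu and Liu \cite{LL} adapted the
method of \cite{LZ} to higher dimensions and to equations with damping and
potential.

Our aim is a simpler proof of the theorems of \cite{LZ}. The difficulty is
that a cut-off in time produces the term $\Box\chi(t)=\chi''(t)/F$, and $1/F$
becomes exponentially large in $t$ on the support of the solution. In
\cite{LZ,LL} the exterior is therefore split into two zones, and three
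cut-offs are arranged so that an exponential gain beats an exponential loss.
The critical case in \cite{LZ} needs in addition a superposition of
eigenfunctions with estimates uniform in the eigenvalue, the existence theorem
of \cite{Wang}, and a lemma on nonlinear differential inequalities.

We remove the factor $1/F$ at the outset by cutting off in other variables.
Below the critical power we replace $t$ by $t-2M\ln F$, and the flat argument
then applies as it stands. At the critical power we use outgoing
Eddington--Finkelstein coordinates. In them $\Box$ is the flat operator plus a
term that is regular at $r=2M$, so an explicit solution of the \emph{flat}
wave equation is a good enough weight. Cutting this weight off on a logarithmic
scale gives the exponential bound directly from H\"older's inequality.

Several ingredients are borrowed. Lemma \ref{upper} is the standard test
function inequality, and logarithmic cut-offs are a familiar tool at critical
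exponents, see Mitidieri and Pohozaev \cite{MP}. Such cut-offs were recently
used for a critical lifespan estimate with a derivative nonlinearity in
\cite{MT}. Lemma \ref{lower} follows Yordanov and Zhang \cite{YZ}, and the
exponential solution it relies on goes back, in Schwarzschild spacetime, to
\cite{CG}. The flat argument imitated in Section 5 is that of Ikeda, Sobajima
and Wakasa \cite[Section 2]{ISW}. The weight in Section 6 is the
three-dimensional case of the self-similar solutions used by Zhou
\cite{Zhou07} and in \cite{ISW}. Finally, $t-2M\ln F$ is, up to time reversal,
the harmonic time of numerical relativity \cite{CS}. Our contribution is to
combine them into test functions that are unaffected by the horizon. All the
lemmas are proved below.

Let $r^*=r+2M\ln(r-2M)$. We assume that $f\in H^1_{\rm loc}(\Sigma)$ and
$g\in L^2_{\rm loc}(\Sigma)$ satisfy
\begin{equation}\label{data}
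f,g\ge0,\qquad (f,g)\not\equiv(0,0),\qquad
\operatorname{supp}(f,g)\subset\{2M+R_1\le r\le 2M+R_2\}
\end{equation}
with arbitrary $0<R_1<R_2$, and we fix $R>0$ such that $|r^*|\le R$ on this
support. By a solution on $[0,T)$ we mean a function
$u\in C([0,T);H^1_{\rm loc})\cap C^1([0,T);L^2_{\rm loc})$ which takes the
given data, satisfies the equation in the sense of distributions, and has the
finite propagation property
\[
\operatorname{supp}u\subset K:=\{t\ge0,\ |r^*|\le t+R\}.
\]
Classical solutions are included, and no symmetry is assumed. The lifespan
$T(\e)$ is the supremum of the $T$ for which a solution exists on $[0,T)$.

\begin{thm}\label{thm1}
Let $1<p<1+\sqrt2$ and assume \eqref{data}. Then $T(\e)$ is finite for every
$\e>0$, and
\begin{equation}\label{life1}
T(\e)\le C\e^{-\frac{p(p-1)}{1+2p-p^2}},\qquad 0<\e\le1.
\end{equation}
\end{thm}

Here and below, $C$ and the constants implied by $\lesssim$, $\gtrsim$, $\sim$
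depend only on $M,p,R,f,g$.

\begin{rem}
For $2\le p<1+\sqrt2$ this is Theorem 1.1 of \cite{LZ}. In \cite{LL} the bound
\eqref{life1} is stated for $p>3/2$, and the weaker bound $C\e^{-(p-1)/(2-p)}$
for $1<p\le3/2$.
\end{rem}

\begin{thm}\label{thm2}
Let $p=1+\sqrt2$ and assume \eqref{data}. Then $T(\e)$ is finite for every
$\e>0$, and
\begin{equation}\label{life2}
T(\e)\le\exp\big(C\e^{-p(p-1)}\big)=\exp\big(C\e^{-(2+\sqrt2)}\big),
\qquad 0<\e\le1.
\end{equation}
\end{thm}

\begin{rem}
This is Theorem 1.2 of \cite{LZ}. We do not narrow the gap between
\eqref{life2} and the lower bound of \cite{Wang}.
\end{rem}

Section 2 introduces the new variables and one positive solution of the linear
equation. Sections 3 and 4 bound the nonlinear term from above and from below.
Comparing the two bounds gives Theorem \ref{thm1} in Section 5 and Theorem
\ref{thm2} in Section 6.

\section{Preliminaries}

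We write $p'=p/(p-1)$ and $dx=r^2dr\,d\omega$. The spatial part of \eqref{box}
is symmetric with respect to $dx$, and on bounded time intervals $u$ is
supported in a compact subset of $\Sigma$. Hence, for every $\Psi(t,r)$ of
class $C^2$ near $K$,
\begin{equation}\label{green}
\frac{d}{dt}\int_\Sigma(u_t\Psi-u\Psi_t)\,\frac{dx}{F}
=\int_\Sigma\big(|u|^p\Psi-u\,\Box\Psi\big)\,dx .
\end{equation}
Both integrals are continuous in $t$, so the derivative is a classical one.

Let $\rho(t)$ be the outer radius of $K$, defined by $r^*(\rho)=t+R$. Since
$r^*/r\to1$ as $r\to\infty$,
\begin{equation}\label{rho}
\rho(t)\sim\rho(t)-2M\sim1+t,\qquad t\ge0.
\end{equation}
Our test functions are built from
\[
\theta=t-2M\ln F,\qquad \xi=t-r^*+R+1,\qquad \eta=\xi+2r .
\]
On $K$ we have $1\le\xi\le2t+2R+1$ and $r\lesssim1+t$. Moreover
$0<-2M\ln F=r-r^*+2M\ln r$, and $t\le\xi+r^*\le\xi+(1+2M)r$. So there is a
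constant $A\ge2$ such that
\begin{equation}\label{comp}
t\le\theta\ \text{ and }\ t\le A\eta\quad\text{on }K,\qquad
\theta,\eta\le At\quad\text{on }K\cap\{t\ge1\}.
\end{equation}
Let $D=\partial_r+F^{-1}\partial_t$, which is the derivative in $r$ at fixed
$\xi$. It commutes with $\partial_t$, and
\begin{equation}\label{null}
D\xi=0,\qquad D\eta=2,\qquad(2\partial_t-D)\xi=2,\qquad(2\partial_t-D)\eta=0 .
\end{equation}
The point of the next lemma is that the coefficients on the right stay bounded
as $r\to2M$.

\begin{lem}\label{ident}
For $C^2$ functions $h$ and $\Psi(t,r)$,
\begin{align}
\Box h(\theta)&=\frac{1-(2M/r)^4}{1-2M/r}\,h''(\theta),\label{id1}\\
\Box\Psi&=\frac1r\,(2\partial_t-D)D(r\Psi)+\frac{2M}{r^2}\,D(rD\Psi).\label{id2}
\end{align}
\end{lem}

\begin{proof}
Since $r^2F\theta_r=-4M^2$ is constant,
$\Box h(\theta)=(F^{-1}-F\theta_r^2)h''(\theta)$, which is \eqref{id1}. Next,
applying $\partial_r=D-F^{-1}\partial_t$ to $r^2F\Psi_r=r^2FD\Psi-r^2\Psi_t$
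gives
\[
\partial_r(r^2F\Psi_r)=D(r^2FD\Psi)-2rD(r\Psi_t)+r^2F^{-1}\Psi_{tt}.
\]
The last term cancels in \eqref{box}, and
$D(r^2FD\Psi)=rD^2(r\Psi)-2MD(rD\Psi)$. This proves \eqref{id2}.
\end{proof}

\begin{lem}\label{mode}
Let $\lambda=1/(2M)$. There is a $C^2$ function $m$ of $r$ alone, with
$1\le m\le4/3$, such that $\psi=Fe^{\lambda(r-t)}m$ solves $\Box\psi=0$.
\end{lem}

\begin{proof}
In the variable $s=r^*$ we have $\partial_s=F\partial_r$,
$r\psi=e^{\lambda(s-t)}m$, and
\[
rF\,\Box\psi=(\partial_t^2-\partial_s^2+W)(r\psi),\qquad W=2MFr^{-3}.
\]
So we need $m_{ss}+m_s/M=Wm$. This follows by differentiation from
\[
m(s)=1+M\int_{-\infty}^s\big(1-e^{-(s-\sigma)/M}\big)W(\sigma)m(\sigma)\,d\sigma .
\]
The integral operator here preserves positivity, and its norm on bounded
continuous functions is at most
$M\int_\R W\,ds=M\int_{2M}^\infty2Mr^{-3}dr=1/4$. The Neumann series gives a
solution with $1\le m\le4/3$.
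\end{proof}

\section{Upper Bound For The Nonlinear Term}

\begin{lem}\label{upper}
Let $0<T<T(\e)$, and let $\Psi(t,r)$ be $C^2$ near $K$ and vanish on
$K\cap\{t\ge T\}$. Suppose that, for some function $H\ge0$,
\[
\Psi\ge0,\qquad\Psi_t\le0,\qquad|\Box\Psi|\le H\Psi^{1/p}\qquad\text{on }K.
\]
Then
\[
I(\Psi):=\int_0^T\!\!\int_\Sigma|u|^p\Psi\,dx\,dt
\le\iint_{K\cap\{\Psi>0\}}H^{p'}dx\,dt .
\]
\end{lem}

\begin{proof}
Integrate \eqref{green} over $[0,T]$. The expression $u_t\Psi-u\Psi_t$ vanishes
at $t=T$, and is nonnegative at $t=0$ by \eqref{data}. With H\"older's
inequality we get
\[
I(\Psi)\le\int_0^T\!\!\int_\Sigma u\,\Box\Psi\,dx\,dt
\le I(\Psi)^{1/p}\Big(\iint_{K\cap\{\Psi>0\}}H^{p'}dx\,dt\Big)^{1/p'},
\]
and $I(\Psi)$ is finite.
\end{proof}

\section{Lower Bound For The Nonlinear Term}

\begin{lem}\label{lower}
For $1\le t<T(\e)$,
\[
\int_\Sigma|u(t,x)|^pdx\gtrsim\e^pt^{2-p}.
\]
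\end{lem}

\begin{proof}
With the notation of Lemma \ref{mode}, put
\[
G(t)=\int_\Sigma u\psi\,\frac{dx}F=\int_\Sigma u\,e^{\lambda(r-t)}m\,dx .
\]
Identity \eqref{green} with $\Psi=\psi$ says that $G'+2\lambda G$ is
nondecreasing. Hence
\[
G'+2\lambda G\ge c_0\e,\qquad c_0=\int_\Sigma(g+\lambda f)e^{\lambda r}m\,dx>0 .
\]
As $G(0)\ge0$, it follows that
$G(t)\ge c_0\e(1-e^{-2\lambda t})/(2\lambda)\gtrsim\e$ for $t\ge1$. The
definition of $\rho$ and \eqref{rho} give
$e^{\lambda(\rho-t)}=e^{\lambda R}/(\rho-2M)\lesssim t^{-1}$, so
\[
\int_{2M}^{\rho}e^{\lambda p'(r-t)}r^2dr
\lesssim\rho^2e^{\lambda p'(\rho-t)}\lesssim t^{2-p'} .
\]
By H\"older's inequality,
$\e^p\lesssim G(t)^p\lesssim t^{(2-p')(p-1)}\int_\Sigma|u|^pdx$, and
$(2-p')(p-1)=p-2$.
\end{proof}

\section{Proof For Theorem \ref{thm1}}

Suppose that $4A\le L<T(\e)$, and take
\[
\Psi=\Big(1-\frac\theta L\Big)_+^{2p'} .
\]
This function is $C^2$ because $2p'>2$. It is nonincreasing in $t$ and vanishes
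for $t\ge L$. The fraction in \eqref{id1} lies between $1$ and $4$, and
$2p'-2=2p'/p$, so $|\Box\Psi|\lesssim L^{-2}\Psi^{1/p}$. By \eqref{rho} the
volume of $K\cap\{t\le L\}$ is $O(L^4)$. Thus Lemma \ref{upper} gives
\[
I(\Psi)\lesssim L^{4-2p'} .
\]
By \eqref{comp}, $\Psi\ge2^{-2p'}$ on $K\cap\{1\le t\le L/(2A)\}$, so Lemma
\ref{lower} gives
\[
I(\Psi)\gtrsim\e^p\int_1^{L/(2A)}t^{2-p}dt\gtrsim\e^pL^{3-p}.
\]
Therefore $L^{2p'-p-1}\lesssim\e^{-p}$, where $2p'-p-1=(1+2p-p^2)/(p-1)>0$.
Since $L$ was arbitrary,
\[
T(\e)\le\max\Big\{4A,\ C\e^{-\frac{p(p-1)}{1+2p-p^2}}\Big\}
\]
for every $\e>0$, and the theorem follows. \qed

\section{Proof For Theorem \ref{thm2}}

Let $p=1+\sqrt2$ and $a=1/p=\sqrt2-1$. Then
\begin{equation}\label{crit}
1-a=\frac1{p'},\qquad p=2+a,\qquad 2p'=3+a,\qquad 1+a<p'<2 .
\end{equation}
Suppose that $A^4\le L<T(\e)/A$, so that in particular $\ln L>1$, and take
\[
\Psi=\Phi\,\chi(\eta),\qquad
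\Phi=\frac{\eta^a-\xi^a}{r}=2a\int_0^1(\xi+2\sigma r)^{a-1}d\sigma,\qquad
\chi(\eta)=\Big(1-\frac{\ln\eta}{\ln L}\Big)_+^{2p'} .
\]
Near $K$ both factors are $C^2$, nonnegative and nonincreasing in $t$. By
\eqref{comp}, $\Psi$ vanishes on $K\cap\{t\ge AL\}$. We shall apply Lemma
\ref{upper} with $T=AL$. All estimates below are on $K$, where
$1\le\xi\le\eta$ and $r\le\eta$.

From \eqref{id2} and \eqref{null} we have the exact formula
\begin{equation}\label{boxpsi}
\Box\Psi=-\frac{4a}{r}\,\xi^{a-1}\chi'(\eta)+\frac{2M}{r^2}\,D(rD\Psi).
\end{equation}
Since $\sigma\eta\le\xi+2\sigma r\le\eta$, the integral form of $\Phi$ shows
that
\begin{equation}\label{phi}
\Phi\ge2a\eta^{a-1},\qquad
|D^j\Phi|\lesssim\int_0^1\sigma^j(\sigma\eta)^{a-1-j}d\sigma
\lesssim\eta^{a-1-j}\quad(j=0,1,2).
\end{equation}
Also $\chi\le\chi^{1/p}$, and
$|\chi^{(j)}|\lesssim\eta^{-j}(\ln L)^{-1}\chi^{1/p}$ for $j=1,2$. By Leibniz'
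rule,
\[
|D(rD\Psi)|\le|D\Psi|+\eta|D^2\Psi|\lesssim\eta^{a-2}\chi^{1/p}.
\]
We insert these bounds in \eqref{boxpsi} and use $\chi\lesssim\eta^{1-a}\Psi$.
The result is $|\Box\Psi|\le H\Psi^{1/p}$ with
\[
H=C\eta^{\frac{1-a}{p}-1}\Big(\frac{\xi^{a-1}}{r\ln L}+\frac{\eta^{a-1}}{r^2}\Big).
\]
By \eqref{crit} and $r\le\eta$,
\[
r^2H^{p'}\lesssim\eta^{a-p'}\Big(\frac{r^{2-p'}}{\xi(\ln L)^{p'}}
+\frac{r^{2-2p'}}{\eta}\Big)
\le\frac{1}{(\ln L)^{p'}\,\xi\eta}+\frac1{r^{1+a}\eta^2}.
\]
Now $dr\,dt=dr\,d\eta=\frac12\,d\xi\,d\eta$, and $\eta<L$ where $\Psi>0$. So
Lemma \ref{upper} and $p'<2$ give
\begin{equation}\label{up}
I(\Psi)\lesssim\frac1{(\ln L)^{p'}}\int_1^L\!\!\int_1^L\frac{d\xi\,d\eta}{\xi\eta}
+\int_1^\infty\!\!\int_{2M}^\infty\frac{dr\,d\eta}{r^{1+a}\eta^2}
\lesssim(\ln L)^{2-p'} .
\end{equation}

For $1\le t\le L^{1/4}$ we have $\eta\le At\le L^{1/2}$ by \eqref{comp}. There
$\chi\ge2^{-2p'}$, and so $\Psi\gtrsim t^{a-1}$ by \eqref{phi}. Lemma
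\ref{lower} and $p=2+a$ give
\begin{equation}\label{down}
I(\Psi)\gtrsim\e^p\int_1^{L^{1/4}}t^{a-1}t^{2-p}dt=\frac14\,\e^p\ln L .
\end{equation}
From \eqref{up} and \eqref{down} we get $(\ln L)^{p'-1}\lesssim\e^{-p}$, that
is, $\ln L\lesssim\e^{-p(p-1)}$. Since $L$ was arbitrary,
\[
T(\e)\le A\max\big\{A^4,\ \exp\big(C\e^{-p(p-1)}\big)\big\}
\]
for every $\e>0$, and the theorem follows. \qed

\end{document}
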